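\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\KK}{\mathbb K}
\newcommand{\dev}{\mathfrak D}
\newcommand{\jet}{\mathfrak J}
\newcommand{\Lie}{\mathfrak L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rk}}
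\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dM}{\mathrm d}

\begin{document}

\title{Omni-Lie algebroids and local Lie algebras\\ of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dirac structures of graph type in the omni-Lie algebroid $\dev E\oplus\jet E$ describe all local Lie brackets on a line bundle, but only the Lie algebroid brackets in higher rank. We extend this correspondence to brackets of any rank and any order. On an open dense set, and up to an invertible differential operator, every simple local Lie algebra is such a Dirac structure, real or complex. Every semisimple one is a direct sum of semidirect products of Dirac structures, and so is of first order. An arbitrary local Lie algebra maps there, with solvable kernel, to a direct sum of Lie algebroids. Examples show that the dense set, the differential operator and the semisimplicity are all needed.
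\end{abstract}

\section{Introduction}

Weinstein's omni-Lie algebra $\mathfrak{gl}(V)\oplus V$ \cite{We} contains every Lie bracket on $V$ as a Dirac structure. Chen and Liu \cite{CL} replaced $V$ by a vector bundle $E$. For a line bundle, their omni-Lie algebroid accounts for all local Lie brackets on $\Gamma(E)$. In higher rank its graphs account only for Lie algebroids. These are very special, since a local Lie bracket of higher rank can have any order and need not have an anchor.

The aim of this paper is to determine how much of the rank one statement survives in higher rank. The answer is Theorem \ref{main}: generically, and after a differential change of frame, Dirac structures account for all simple local Lie algebras and are the building blocks of all semisimple ones. No Leibniz rule and no bound on the order is assumed. In Section \ref{S2} the anchors are constructed from the Jacobi identity alone. In Section \ref{S3} we show that the resulting change of frame is invertible, and that the theorem is sharp.

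Throughout, $M$ is a smooth manifold of dimension $n\ge1$, and $\Gamma_c$ denotes compactly supported sections. Bundles are real or complex. For a complex bundle, brackets are $\mathbb C$-bilinear and $TM$ is complexified. We begin with the notions and results that will be used.

\medskip\noindent\textbf{$\bullet$ Omni-Lie algebroids and Dirac structures.}
Let $\dev E$ be the bundle of first order operators on $E$ with scalar symbol, and $\jet E$ the first jet bundle. The omni-Lie algebroid is $\dev E\oplus\jet E$, with the $E$-valued pairing given by $\langle\mathfrak d,j^1u\rangle=\mathfrak du$ and the corresponding Dorfman bracket. A Dirac structure is a maximal isotropic involutive subbundle.

\begin{thm}[\cite{CL}]\label{CL}
The formula $[u,v]=\pi(j^1u)v$ is a bijection from the bundle maps $\pi:\jet E\to\dev E$ whose graph is a Dirac structure onto the Lie algebroid structures on $E$ if $\rk E\ge2$, and onto the local Lie algebra structures on $E$ if $\rk E=1$.
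\end{thm}

The proof is the same over $\mathbb C$. We call these brackets \emph{Dirac brackets}. For them the symbol of $\ad_u$ is a vector field $X_u$, the anchor of $u$. Dirac structures other than graphs were described in \cite{CLS} by Lie algebroids inside $TM\oplus E$, and analogues of higher degree were studied in \cite{BVZ,LS}. In these works the operators always have order one and scalar symbol.

\medskip\noindent\textbf{$\bullet$ Local Lie algebras.}
A local Lie algebra \cite{Ki} is a Lie bracket on $\Gamma(E)$ with $\operatorname{supp}[u,v]\subset\operatorname{supp}u\cap\operatorname{supp}v$. Locally it is a bidifferential operator, by the multilinear Peetre theorem \cite[\S19]{KMS}. Kirillov proved that in rank one it has order one; it is then called a Jacobi line bundle. An \emph{equivalence} is an isomorphism of brackets which, together with its inverse, is a differential operator.

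\begin{defi}
Let $O\subset M$ be open and non-empty. An ideal of $\Gamma_c(E|_O)$ is \emph{thick} if it contains $P(C_c^\infty(O))$ for some differential operator $P:C^\infty(O)\to\Gamma(E|_O)$ that is non-zero on every open subset. The local Lie algebra is \emph{semisimple} if no thick ideal, for any $O$, is abelian. It is \emph{simple} if, moreover, no thick ideal is annihilated by a non-zero differential operator.
\end{defi}

For instance, $E$ is semisimple whenever $\Gamma_c(E)$ has no non-zero abelian ideal.

\begin{defi}
An \emph{elementary} local Lie algebra over $O$ is a semidirect product $\fa\ltimes C^\infty(O,\fg)$ with bracket
\[
[(u,a),(v,b)]=([u,v],\,[a,b]+X_ub-X_va).
\]
Here $\fg$ is a finite-dimensional semisimple Lie algebra, possibly zero. The algebra $\fa$ is either $\Gamma(F)$ for an involutive subbundle $F\subset TO$, possibly zero, or a Jacobi line bundle whose anchor operator $u\mapsto X_u$ vanishes nowhere.
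\end{defi}

Both factors are Dirac brackets, and the product has order at most one in each argument.

\medskip\noindent\textbf{$\bullet$ Differential Lie algebras and pseudoalgebras.}
The closest earlier work is algebraic. Weisfeiler \cite{Wf} and Nichols and Weisfeiler \cite{NW} studied simple formal Lie algebras over a differential field by means of the theory of Cartan and Guillemin. Bakalov, D'Andrea and Kac \cite{BDK} completed that classification for constant coefficients, in the language of Lie pseudoalgebras, and included the semisimple case. Section \ref{S2} is a variable coefficient counterpart of their theorem and follows the same general strategy. We claim no novelty for the formal list of simple algebras. To our knowledge, the normal form for smooth brackets with variable coefficients, the reduction to first order and the link with Dirac structures are new.

\medskip\noindent\textbf{$\bullet$ Cartan's Lie algebras.}
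We use the following classical result \cite{Ca,G2}; see also \cite[\S6]{BDK}.

\begin{thm}\label{cartan}
Let $\fs$ be an infinite-dimensional linearly compact complex Lie algebra with $[\fs,\fs]$ dense. Let $\fs_0$ be a maximal open subalgebra containing no non-zero ideal. Then $\fs$ is one of the algebras $W_N$ $(N\ge1)$, $S_N$ $(N\ge3)$, $H_N$ $(N\ge2$ even$)$, $K_N$ $(N\ge3$ odd$)$ of all, divergence free, Hamiltonian or contact formal vector fields in $N$ variables, and $\fs_0$ consists of the fields vanishing at the origin. These algebras have no non-trivial closed ideal. Each of their continuous derivations is the sum of an inner one and one that preserves $\fs_0$.
\end{thm}

In the continuous dual $\fs^*$ put $G_0=\fs_0^\perp$ and $G_{j+1}=G_j+\fs G_j$. By transitivity $G_j$ is dual to the space of $j$-jets of elements of $\fs$. Hence
\begin{equation}\label{growth}
\dim G_j=e\,j^N/N!+O(j^{N-1}),\qquad e=N,\ N-1,\ 1,\ 1
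\end{equation}
in the four cases. The image $\fh$ of $\fs_0$ in $\mathfrak{gl}(\fs/\fs_0)$ is $\mathfrak{gl}_N$, $\mathfrak{sl}_N$, $\mathfrak{sp}_N$ in the first three cases. For $K_N$, the space $C=[\fh,\fh](\fs/\fs_0)$ is the contact hyperplane, and the bracket induces a non-degenerate form $\wedge^2C\to(\fs/\fs_0)/C$.

\section{Jet Algebras and Their Anchors}\label{S2}

We first replace smooth functions by a field. Let $O$ be a coordinate domain. Let $\cU$ be a maximal family of non-empty open subsets of $O$ closed under finite intersections, and put
\[
\KK=\varinjlim_{U\in\cU}C^\infty(U,\mathbb C).
\]
By maximality, if $U_1\cup U_2$ is dense in a member of $\cU$, then $U_1$ or $U_2$ is a member. Applying this to $\{f\ne0\}$ and the interior of $\{f=0\}$, we see that $\KK$ is a field.

An irreducible monic polynomial over $\KK$ has nowhere vanishing discriminant on some $U\in\cU$, so it has smooth roots locally on $U$. A maximal disjoint family of open sets carrying a root has dense union in $U$. Thus $\KK$ is algebraically closed. It has the cardinality of the continuum, so it is abstractly isomorphic to $\mathbb C$, and Theorem \ref{cartan} holds over $\KK$. Any finite set of equations and inequations valid in $\KK$ is valid at every point of some member of $\cU$.

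Let $T=\bigoplus\KK\partial_i$, and let $D=\KK[\partial_1,\dots,\partial_n]$, with order filtration $D_k$. We recall some standard facts. The ring $D$ is a Noetherian domain acting faithfully on $\KK$. Order and principal symbol extend to its skew field of fractions $Q$. A finitely generated torsion-free left module embeds in a free one. If a finite-dimensional space $G$ generates $\cM$, then
\begin{equation}\label{hilbert}
\dim D_kG=\rk(\cM)\,k^n/n!+O(k^{n-1}).
\end{equation}
Finally, $D\otimes_\KK\cM$ with the diagonal action is free on the elements $1\otimes\varphi_j$, where $(\varphi_j)$ is any $\KK$-basis of $\cM$.

\begin{defi}
A \emph{jet space} is a linearly compact space $\cV=\Hom_\KK(\cV^*,\KK)$, where $\cV^*$ is a finitely generated left $D$-module. It carries the flat connection $(\nabla_Xv)(\varphi)=X(v(\varphi))-v(X\varphi)$. Its rank is that of $\cV^*$, and it is \emph{pure} if $\cV^*$ is torsion-free. A \emph{jet algebra} is a jet space with a continuous $\KK$-bilinear Lie bracket of which every $\nabla_X$ is a derivation.
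\end{defi}

Morphisms of jet spaces are the duals of $D$-linear maps. Jet subspaces, and subalgebras and ideals of jet algebras, are closed and $\nabla$-stable unless we call them \emph{ordinary}. We write $\cV^\nabla$ for the horizontal elements. The annihilator $\cV^\circ$ of the torsion of $\cV^*$ is the largest pure jet subspace, and it has the same rank as $\cV$.

For a finite-dimensional space $V$, define $JV$ by $(JV)^*=D\otimes_\KK V^*$. Then $(JV)^\nabla=V$, and morphisms $JV\to JV'$ are differential operators. A morphism $\rho:\cV\to JV$ is the same as a continuous linear map $\rho_0:\cV\to V$, its \emph{value}. A bidifferential Lie bracket on $V$ makes $JV$ a pure jet algebra.

For a jet algebra $\cL$, we give $\cL^e=T\oplus\cL$ the Lie bracket
\[
[X+u,Y+v]=[X,Y]+\nabla_Xv-\nabla_Yu+[u,v].
\]
It acts on $\KK$ through $T$, on every ideal $\cI$, and on $\cI^*$ by $(a\varphi)(w)=a(\varphi(w))-\varphi([a,w])$. These actions are $\KK$-linear in $a$. Horizontal elements act $D$-linearly.

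\begin{lem}\label{basic}
Let $\cL$ be a pure jet algebra.
\begin{itemize}
\item[1)] Sums and quotients of pure spaces are pure. A pure space has no proper jet subspace of the same rank, and its horizontal elements span a dense subspace.
\item[2)] If $\cV$ is pure, the closed span of the values of a horizontal continuous bilinear map on $\cV\times\cW$ is pure. So for an ideal $\cI$ of $\cL$ we have $[\cL,\cI]\subset\cI^\circ$. In particular $\cI^\circ$ is an ideal, and ideals of rank zero are central.
\item[3)] No non-zero $X\in T$ preserves a non-zero finite-dimensional subspace of a torsion-free module.
\item[4)] Let $G$ be a finite-dimensional generating subspace of $\cL^*$, and $\cM_k=D_kG$. There is a $c$ such that $\cL^e\cM_k\subset\cM_{k+c}$, and $\cM_k^\perp$ is an ordinary subalgebra for $k\ge2c$.
\end{itemize}
\end{lem}

\begin{proof}
1) Dualize. For the density, embed the dual in a free module and use that $D$ acts faithfully on $\KK$.

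2) The dual of the span embeds in $\cV^*\otimes\cW^*$, which embeds in a free module.

3) A linear relation among $\varphi,X\varphi,X^2\varphi,\dots$ makes $\varphi$ a torsion element.

4) Let $\delta$ be dual to the bracket, and choose $c\ge1$ with $\delta G\subset\cM_c\otimes\cM_c$. Then $\delta\cM_k\subset\sum_{i+j=k}\cM_{i+c}\otimes\cM_{j+c}$, which gives both claims.
\end{proof}

From now on the bracket of two jet subspaces means the closed span of the brackets. An \emph{anchor} of a pure jet algebra $\cL$ is a homomorphism $\rho:\cL\to JT$. Put $G_\rho=\rho_0^*(T^*)\subset\cL^*$. For horizontal $u$, evaluation on horizontal elements gives
\begin{equation}\label{lieder}
(u+\rho(u))\,\rho_0^*\theta=\rho_0^*(\Lie_{\rho(u)}\theta),\qquad\theta\in T^*,
\end{equation}
where $\rho(u)$ is regarded as an element of $T$. So $u+\rho(u)$ preserves $G_\rho$, and hence every $D_kG_\rho$. The next lemma says that this property determines $\rho(u)$.

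\begin{lem}\label{unique}
Let $b$ be an endomorphism of a finitely generated torsion-free module $\cM$. Let $G$ and $G'\ne0$ be finite-dimensional subspaces with $\rk DG=\rk\cM$. If $X,X'\in T$ satisfy $(b+X)G\subset G$ and $(b+X')G'\subset G'$, then $X=X'$.
\end{lem}

\begin{proof}
For a $D$-linear map $P:\cM\to D$, let $|P|$ and $|P|'$ be the largest orders occurring in $P(G)$ and $P(G')$. Each element of $G'$ has a non-zero multiple in $DG$. So $|P|'\le|P|+c$ with $c$ independent of $P$.

The map $P^\sharp(\varphi)=P(b\varphi)+P(\varphi)X$ is again $D$-linear, and
\begin{align*}
P^\sharp(\varphi)&=P((b+X)\varphi)-[X,P(\varphi)]\\
&=P((b+X')\varphi)-[X',P(\varphi)]+P(\varphi)(X-X').
\end{align*}
Thus $|P^\sharp|\le|P|$, whereas $|P^\sharp|'=|P|'+1$ if $X\ne X'$. Iterating from a $P$ with $P(G')\ne0$ gives a contradiction.
\end{proof}

\begin{lem}\label{simple}
A non-zero pure subalgebra $\cA\subset JT$ is non-abelian, and its only pure ideals are $0$ and $\cA$.
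\end{lem}

\begin{proof}
Let $\rho$ be the inclusion and $\cI\neq0$ a pure ideal. Take a non-zero $u\in\cI^\nabla$. It kills the submodule $\cI^\perp\subset\cA^*$. By (\ref{lieder}), the non-zero vector $\rho(u)$ then preserves $\cI^\perp\cap D_kG_\rho$ for every $k$. So $\cI^\perp=0$ by Lemma \ref{basic}\,3). If $\cA$ were abelian, the same argument would give $\cA^*=0$.
\end{proof}

We can now construct anchors. For a finite-dimensional simple Lie algebra $\fs$ over $\KK$, let $\Der\fs$ consist of the derivations $d$ of the bracket with $d(fy)=f\,dy+X(f)y$ for some $X\in T$. It is a Lie algebroid over $\KK$. Its anchor is onto $T$ (use a Chevalley basis) and has kernel $\fs$.

\begin{pro}\label{anchor}
Let $\cL$ be a pure jet algebra and $\cI$ a minimal non-zero pure ideal. Suppose that $\cI$ is non-abelian. Then $\cI$ determines an anchor $\rho_\cI$ of $\cL$, and one of the following holds.
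\begin{itemize}
\item[a)] $\rho_\cI(\cI)\ne0$.
\item[b)] $\rho_\cI(\cI)=0$, and $\cI$ determines a finite-dimensional simple Lie algebra $\fs_\cI$ and a homomorphism $\psi_\cI:\cL\to J\Der\fs_\cI$ lifting $\rho_\cI$, with $\psi_\cI(\cI)=J\fs_\cI$.
\end{itemize}
Both $\rho_\cI$ and $\psi_\cI$ vanish on every ideal that commutes with $\cI$.
\end{pro}

\begin{proof}
\emph{Step 1: a simple quotient.} By Lemma \ref{basic}, $[\cI,\cI]=\cI$, and $\cI$ has a proper open ordinary subalgebra. Let $\cI_0$ be a maximal one. Let $\fm$ be the largest ordinary ideal of $\cI$ inside $\cI_0$, and $p:\cI\to\fs=\cI/\fm$ the projection.

If $\dim\fs=\infty$, Theorem \ref{cartan} applies, and we take $N$, $e$ and $G_j\subset\fs^*\subset\cI^*$ from (\ref{growth}). Otherwise $\fs$ is finite-dimensional and perfect. We then enlarge $\fm$ so that $\fs$ is simple, and put $\cI_0=\fm$, $N=0$, $e=\dim\fs$ and $G_j=\fs^*$. Let $\cN$ and $\cN_0$ be the normalizers of $\fm$ and $\cI_0$ in $\cL^e$. They are closed $\KK$-subspaces and are closed under the bracket.

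\emph{Step 2: independence.} This is a version of the argument of Guillemin and Blattner \cite{G1,Bl}. Let $a_1,\dots,a_m\in\cL^e$ be independent modulo $\cN$, and let $(\varphi_j)$ be a basis of $\fs^*$. We claim that the elements $a^\alpha\varphi_j=a_1^{\alpha_1}\cdots a_m^{\alpha_m}\varphi_j$ of $\cI^*$ are linearly independent.

The map $\tau:\fm\to\fs^m$, $\tau(w)=(p[a_i,w])_i$, is continuous, linear and $\cI$-equivariant. The $\fs$-module $\fs^*$ is simple and of at most countable dimension. Since $\KK$ is uncountable and algebraically closed, its endomorphisms are scalars. If $\tau$ were not onto, the annihilator of its image would therefore contain $\{(c_1\varphi,\dots,c_m\varphi):\varphi\in\fs^*\}$ for some $(c_i)\neq0$. This would mean $\sum c_ia_i\in\cN$. So $\tau$ is onto.

Suppose that $\sum_{|\alpha|\le k}c_{\alpha j}a^\alpha\varphi_j=0$, with $\varphi=\sum_jc_{\beta j}\varphi_j\ne0$ for some $|\beta|=k$. Then $k\ge1$. Choose $y_1,\dots,y_k\in\fs$ such that $y=[y_1,[y_2,\dots,y_k]]$ has $\varphi(y)\ne0$. Choose indices $i_1,\dots,i_k$ among which each $i$ occurs $\beta_i$ times. Take $w_l\in\fm$ such that $\tau(w_l)$ is $y_l$ in position $i_l$ and zero elsewhere, and put $w=[w_1,[w_2,\dots,w_k]]$.

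By the Leibniz rule, any product of fewer than $k$ of the $a_i$ maps $w$ into $\fm$. A product of $k$ of them maps $w$ to $\beta!\,y$ modulo $\fm$ if its multi-index is $\beta$, and into $\fm$ otherwise. Evaluating the relation at $w$ gives $\pm\beta!\,\varphi(y)=0$, a contradiction.

\emph{Step 3: counting.} Put $\cG_0=G_0=\cI_0^\perp$ and $\cG_{k+1}=\cG_k+\cL^e\cG_k$. By Step 2,
\begin{equation}\label{count}
\dim\cG_k\ge\sum_{|\alpha|\le k}\dim G_{k-|\alpha|}\sim\frac{e\,k^{m+N}}{(m+N)!}.
\end{equation}
By Lemma \ref{basic}\,4), $\dim\cG_k=O(k^n)$. So $\cN$ has finite codimension, which we now take as $m$, and $m+N\le n$.

Next, $\cN\subset\cN_0+\cI$. This is clear if $N=0$. If $N>0$, an element of $\cN$ with $T$-component $X$ induces a derivation of $\fs$. Applying $X$ to the coefficients of formal vector fields is another derivation, which preserves $\fs_0$. The difference is $\KK$-linear and continuous, so Theorem \ref{cartan} gives the inclusion.

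As $\cI_0\subset\cN_0$, it follows that $\operatorname{codim}\cN_0\le m+N\le n$. But $\cN_0$ preserves $G_0$, so $T\cap\cN_0=0$ by Lemma \ref{basic}\,3). All the inequalities are therefore equalities:
\begin{equation}\label{split}
\cL^e=T\oplus\cN_0,\qquad m+N=n,\qquad\dim\cI/(\cI\cap\cN_0)=N.
\end{equation}
The first equality gives $\cG_k=D_kG_0$ by induction. By (\ref{hilbert}) and (\ref{count}),
\begin{equation}\label{rank}
\rk DG_0\ge e.
\end{equation}
Also $(DG_0)^\perp$ is an ideal of $\cL$ properly contained in $\cI$, so it has rank zero.

\emph{Step 4: the anchor.} Define the continuous linear map $\rho_0:\cL\to T$ by $u+\rho_0(u)\in\cN_0$. For horizontal $u,v$ we have
\[
[u+\rho_0u,\,v+\rho_0v]=[u,v]+[\rho_0u,\rho_0v]\in\cN_0.
\]
So $\rho_0$ is the value of an anchor $\rho_\cI$. By Lemma \ref{unique}, applied to $\cI^*$, this anchor does not depend on our choices. By (\ref{split}), $\dim\rho_0(\cI)=N$, so a) holds if $N>0$.

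Let $N=0$. The action of $u+\rho_0(u)$ on $\fs$ is a continuous linear map $\cL\to\Der\fs$ which preserves brackets of horizontal elements. It is the value of a homomorphism $\psi_\cI$. The restriction of $\psi_\cI$ to $\cI$ is dual to the map $D\otimes\fs^*\to\cI^*$ with image $DG_0$, which is injective by (\ref{rank}). Thus $\psi_\cI(\cI)=J\fs$, with central kernel. Any continuous map of $\cI$ onto a finite-dimensional simple Lie algebra kills this kernel and the pronilpotent kernel of $J\fs\to\fs$. So $\fm$ is unique, and so is $\psi_\cI$.

Finally, an element commuting with $\cI$ lies in $\cN_0$ and acts trivially on $\fs$.
\end{proof}

The possible images of an anchor are as follows. For an involutive subspace $F\subset T$ and a closed $\theta\in F^*$, write $\dM^\theta=\dM+\theta\wedge$ on $\wedge^\bullet F^*$.

\begin{pro}\label{types}
Let $\cA\subset JT$ be a non-zero pure subalgebra, $F\subset T$ its space of values, and $N=\dim F$. Then $F$ is involutive, and $\cA$ is the image of one of the following operators $\Pi:J\Sigma\to JF$.
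\begin{itemize}
\item[{\rm(W)}] $\Sigma=F$ and $\Pi$ is the identity.
\item[{\rm(S)}] $N\ge3$, $\Sigma=\wedge^{N-2}F^*$ and $\iota_{\Pi\beta}\omega=\dM^\theta\beta$, where $0\ne\omega\in\wedge^NF^*$.
\item[{\rm(H)}] $N\ge2$, $\Sigma=\KK$ and $\iota_{\Pi\beta}\omega=\dM^\theta\beta$, where $\omega\in\wedge^2F^*$ is non-degenerate and $\dM^\theta\omega=0$.
\item[{\rm(K)}] $N\ge3$, $\Sigma=F/C$ for a contact hyperplane $C\subset F$, and $\Pi\beta$ is the contact vector field projecting to $\beta$.
\end{itemize}
The line $\KK\omega$ and the hyperplane $C$ are determined by $\cA$, and $\theta$ by $\cA$ and $\omega$. Each $X\in\cA^\nabla$ acts on $\Sigma$ by a first order operator $\Lambda_X$ with scalar symbol $X$, such that $[X,\Pi\beta]=\Pi\Lambda_X\beta$. In cases {\rm(H)} and {\rm(K)}, $\Lambda_{\Pi f}g$ is a Lie bracket on $\Sigma$ with anchor $\Pi$.
\end{pro}

\begin{proof}
By Lemma \ref{simple} we may apply the preceding proof to $\cL=\cI=\cA$. By Lemma \ref{unique} and (\ref{lieder}), $\rho_\cA$ is the inclusion. So $\fs$ is one of Cartan's algebras in $N$ variables, and $F=\cA/\cI_0=\fs/\fs_0$.

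The space $F$ is spanned by the Lie algebra $\cA^\nabla$, so it is involutive, and $\cA\subset JF$. For $u\in\cA$, the element $u+\rho_0u\in\cN_0$ acts on $F$ and normalizes $\fh$. This action is linear and continuous in $u$. If $u$ is horizontal with value $X$, it is the Lie derivative $\Lie_X$. By (\ref{rank}), $\rk\cA\ge e$. By Lemma \ref{basic}\,1) it therefore suffices to put $\cA$ inside the image of an operator $\Pi$ from the list, of rank $e$. For $W_N$ this is done.

For $S_N$ and $H_N$, let $q=N$ and $q=2$ respectively. The $\fh$-invariants in $\wedge^qF^*$ form a line $\KK\omega$, which $\cN_0$ must preserve. The eigenvalue of $u+\rho_0u$ on $\omega$ is linear in $u$ and vanishes on $\cI_0$. So there is a $\theta\in F^*$ with
\[
(\Lie_X+\theta(X))\,\omega=0,\qquad X\in\cA^\nabla.
\]
Taking commutators gives $\dM\theta=0$. Thus $\Lambda_X=\Lie_X+\theta(X)=\iota_X\dM^\theta+\dM^\theta\iota_X$ commutes with $\dM^\theta$, and it kills $\dM^\theta\omega$. By density, $\dM^\theta\omega$ is $\fh$-invariant. It is then zero, since $\wedge^{N+1}F^*=0$ and $\mathfrak{sp}_N$ has no invariant $3$-form. Hence $\dM^\theta\iota_X\omega=0$ for $X\in\cA^\nabla$. The sequence
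\begin{equation}\label{koszul}
0\to D\otimes\wedge^NF\to\dots\to D\otimes F\to D
\end{equation}
dual to $\dM^\theta$ is exact, because its associated graded is a Koszul complex. So $\cA$ lies in the image of $\Pi$, which has rank $\binom{N-1}{q-2}=e$.

For $K_N$, the hyperplane $C=[\fh,\fh]F$ is preserved by $\cN_0$. Let $u,v\in\cA$ have values $Y,Z\in C$. Then $[u+Y,v]$ and $[v+Z,u]$ have values in $C$. The relation $[u+Y,v+Z]\in\cN_0$ now gives $[Y,Z]\equiv-\rho_0[u,v]$ modulo $C$. So $C$ is contact, and $\cA^\nabla$ consists of contact fields. As usual, a contact field is recovered from its class in $F/C$ by a first order operator $\Pi$. The image of $\Pi$ has rank one.

In cases (W) and (K) we take $\Lambda_X=\Lie_X$. The remaining assertions follow from the Cartan calculus.
\end{proof}

A \emph{block} is given by a finite-dimensional Lie algebroid $A$ over $\KK$ whose anchor has semisimple kernel $\fg$ and image $F$, together with a subalgebra $\cA\subset JF$ as in Proposition \ref{types}. We allow $\fg=0$, and also $F=\cA=\Sigma=0$. The block itself is the preimage $\cB\subset JA$ of $\cA$.

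\begin{thm}\label{formal}
Every pure jet algebra $\cL$ has a surjective homomorphism $\Phi$ onto a direct sum of blocks $\cB_1\oplus\dots\oplus\cB_t$, with solvable kernel. If $\cL$ has no non-zero pure abelian ideal, then $\Phi$ is canonical and its kernel has rank zero.
\end{thm}

\begin{proof}
Dividing by a solvable pure ideal of maximal rank, we reduce to the second case. Distinct minimal pure ideals then commute, since their bracket is a pure ideal contained in both. For each such ideal $\cI$, one of $\rho_\cI,\psi_\cI$ is non-zero on $\cI$ and zero on all the others. So there are at most $\rk\cL$ of them.

Let $\rho_1,\dots,\rho_t$ be the distinct anchors among the $\rho_\cI$; one of them may be zero. Put $\cA_i=\rho_i(\cL)$, with space of values $F_i$. Let $A_i$ be the fibre product over $T$ of $F_i$ and of the $\Der\fs_\cI$, for all $\cI$ of type b) with $\rho_\cI=\rho_i$. The maps $\rho_i$ and $\psi_\cI$ define $\Phi:\cL\to\bigoplus\cB_i$. Its kernel contains no minimal pure ideal, so it has rank zero. Its image contains every $J\fs_\cI=\Phi(\cI)$.

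It remains to show that $\cL\to\bigoplus\cA_i$ is onto. Let $\cK_j=(\ker\rho_j)^\circ$, and fix $i$ with $\rho_i\ne0$. For $j\ne i$ we have $\rho_i(\cK_j)\ne0$. Otherwise Lemma \ref{unique}, applied to $G_{\rho_j}$ and $G_{\rho_i}$ in $(\cL/\cK_j)^*$, would give $\rho_i=\rho_j$. So $\rho_i(\cK_j)=\cA_i=[\cA_i,\cA_i]$ by Lemma \ref{simple}. An iterated bracket of all the $\cK_j$ with $j\ne i$ is therefore mapped onto $\cA_i$ by $\rho_i$, and to zero by the other anchors.
\end{proof}

\section{Local Lie Algebras and Dirac Structures}\label{S3}

So far we have not used that a local Lie algebra lives on a vector bundle, that is, that $\cL^*$ is free. This is what makes the change of frame invertible.

\begin{lem}\label{divide}
Let $\Lambda_1,\Lambda_2$ be first order matrix operators whose symbols are scalar and given by independent vectors $X_1,X_2\in T$. If $q$ is a row over $Q$ and $q\Lambda_1$, $q\Lambda_2$ have entries in $D$, then so does $q$. The same holds for multiplication on the left by two scalar operators with these symbols.
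\end{lem}

\begin{proof}
Let $q\ne0$. Its principal symbol is a rational function of $\xi$ that becomes polynomial when multiplied by either of the coprime forms $X_1(\xi)$, $X_2(\xi)$. So it is a polynomial, and in particular $q$ has order at least $0$. Subtract a row over $D$ with the same symbol and use induction on the order.
\end{proof}

\begin{pro}\label{free}
Suppose that $\cL=JV$ has no non-zero pure abelian ideal. Then no block in Theorem \ref{formal} has type {\rm(S)}, and there is an invertible differential operator $\Psi:V\to V_1\oplus\dots\oplus V_t$ preserving brackets. Here $V_i=A_i$ if $\cA_i$ is zero or of type {\rm(W)}. In types {\rm(H)} and {\rm(K)},
\[
V_i=\{(b,f)\in A_i\times\Sigma_i:\ b\text{ has anchor }\Pi_if\}\cong\fg_i\oplus\Sigma_i.
\]
\end{pro}

\begin{proof}
Put $\cB=\bigoplus\cB_i$, $\cM'=\cB^*$ and $\cM=\cL^*=D^r$. Then $\cM'\subset\cM$ and $Q\cM'=Q\cM$. Choose splittings $A_i=\fg_i\oplus F_i$ and put $V'=\bigoplus(\fg_i\oplus\Sigma_i)$. The $\Pi_i$ give a surjection $\Pi:JV'\to\cB$, so that $\cM'\subset(JV')^*$. We first show that
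\begin{equation}\label{hull}
\cM=\cM'':=Q\cM'\cap(JV')^*.
\end{equation}

For $\varphi\in\cM$ and an operator $P:J\KK\to\cB$, the composite $\varphi P$ is defined in $Q$. Call $P$ \emph{integral} if $\varphi P\in D$ for all $\varphi\in\cM$. The integral operators form a right $D$-module. Since $\ker\Phi$ is central, every $b\in\cB^\nabla$ acts $D$-linearly on $\cM$, with image in $\cM'$. Hence every operator $\ad_b\circ P$ is integral.

As $\fg_i=[\fg_i,\fg_i]$, all operators with values in $\fg_i$ are integral. If $b\in\cB_i^\nabla$ has anchor $X$, then $\ad_b\circ\Pi_i$ and $\Pi_i\Lambda_X$ differ by an operator with values in $\fg_i$. So for $\varphi\in\cM$, the row $q=\varphi\Pi_i$ has the property that $q\Lambda_X$ is over $D$ for all $X\in\cA_i^\nabla$. If $\dim F_i\ge2$, then $q$ is over $D$ by Lemma \ref{divide}. If $F_i=\KK Y$, choose a coordinate $x$ with $Y(x)\neq0$. The identity $\Lambda_{xY}-\Lambda_Y\circ x=-2Y(x)$ gives the same conclusion. Thus $\cM\subset\cM''$.

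The modules $\cM'$ and $\cM''$ are direct sums over the blocks, and we compare them one block at a time.
\begin{itemize}
\item For $\cA_i=0$ and for types (W) and (K), $\Pi_i$ is injective. Both summands equal $(J(\fg_i\oplus\Sigma_i))^*$.
\item For type (S) the two summands agree, because $(J\Sigma_i)^*/\cA_i^*$ embeds in $D\otimes\wedge^{N-3}F_i$ by (\ref{koszul}), and so is torsion-free.
\item For type (H) the summand of $\cM''$ is $(J(\fg_i\oplus\Sigma_i))^*$. The generator $\chi$ of $(J\Sigma_i)^*=D$ satisfies $(Y+\theta(Y))\chi\in\cM'\subset D^r$ for all $Y\in F_i$. As $\dim F_i\ge2$, Lemma \ref{divide} gives $\chi\in\cM$.
\end{itemize}
This proves (\ref{hull}).

Suppose that some block has type (S). By (\ref{hull}), $\cA_i^*$ is a direct summand of $D^r$. Its presentation $0\to D\to D\otimes\wedge^{N-1}F_i\to\cA_i^*\to0$ then splits. This means that $\dM^\theta:\wedge^{N-1}F_i^*\to\wedge^NF_i^*$ has a differential right inverse $P$. Take $P$ of least order. Its symbol satisfies $\xi\wedge\sigma(P)=0$. By exactness of the Koszul complex, $\sigma(P)=\xi\wedge\sigma(P')$ for an operator $P'$ of order one less. Then $P-\dM^\theta P'$ is a right inverse of smaller order, a contradiction.

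It follows that $\cM=(JV')^*$. So there is a unique isomorphism $\Psi:\cL\to JV'$ with $\Pi\Psi=\Phi$. Identify $V'$ with $\bigoplus V_i$; then $\Pi$ is a homomorphism. Hence $\Psi[u,v]-[\Psi u,\Psi v]$ lies in $\ker\Pi$, which has rank zero. By Lemma \ref{basic}\,2) it vanishes.
\end{proof}

We are ready for the main result.

\begin{thm}\label{main}
Let $(E,[\cdot,\cdot])$ be a local Lie algebra of any rank.
\begin{itemize}
\item[1)] Near every point of an open dense set, $\Gamma(E)$ has a homomorphism with solvable kernel, given by a differential operator, to a direct sum of complex Lie algebroids with semisimple isotropy.
\item[2)] $E$ is semisimple if and only if, near every point of an open dense set, it is equivalent to a direct sum of elementary local Lie algebras. In particular, it is then equivalent there to a bracket of order at most one in each argument.
\item[3)] If $E$ is simple, then near every such point it is equivalent to the bracket of a Dirac structure of graph type in an omni-Lie algebroid. This bracket is that of $C^\infty(O,\fg)$ with $\fg$ simple, of an involutive subbundle of $TO$, or of a Jacobi line bundle.
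\end{itemize}
For real $E$, each algebra in {\rm2)} and {\rm3)} is either real, or complex and regarded as real.
\end{thm}

\begin{proof}
The set of points near which a conclusion holds is open. So it suffices to find one such point in any coordinate domain $O$ on which $E$ is trivial and the bracket has finite order. Choose $\cU$ as in Section \ref{S2}. The bracket, complexified if $E$ is real, makes $\cL=J\KK^r$ a pure jet algebra.

1) Theorem \ref{formal} gives an operator $\Phi:\KK^r\to\bigoplus A_i$ preserving brackets. For some $l$, the $l$-th derived bracket, a multidifferential operator in $2^l$ arguments, vanishes on the kernel of $\Phi$ in $\cL$. By duality it is a finite sum of multidifferential terms, each containing a derivative of $\Phi$ of one of the arguments. This identity, the homomorphism property, the Lie algebroid axioms and the non-degeneracy of the Killing forms of the $\fg_i$ all hold on a member of $\cU$.

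2) Let $E$ be semisimple, and suppose that $\cL$ has a non-zero pure abelian ideal $\cI$. For real $E$ we may take $\cI$ stable under conjugation: use the last non-zero term in the derived series of the largest solvable pure ideal. The columns in $D^r$ with values in $\cI$ form a non-zero finitely generated right module. Let the columns of a matrix $P$ generate it; they can be taken real if $E$ is real.

Since $D\otimes_\KK D$ is free on the $1\otimes\partial^\alpha$, we can write uniquely
\[
[u,Pf]=\sum_{\alpha,j,l}R_{\alpha jl}\,(f_l\,\partial^\alpha u_j),\qquad R_{\alpha jl}\in D^r.
\]
Every element of $\cI^\perp$ kills the left side, and hence kills each $R_{\alpha jl}$. So $[u,Pf]=P\beta(u,f)$ for a bidifferential operator $\beta$. Also $[Pf,Pg]=0$. On some member of $\cU$ both identities hold and a column of $P$ vanishes nowhere. There $P$ produces a thick abelian ideal, a contradiction.

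So Proposition \ref{free} applies. If $E$ is real, conjugation permutes the blocks, since $\Phi$ is canonical. For a self-conjugate block we choose $\omega$ and the splitting real, and for a conjugate pair we make conjugate choices. Then $\Psi$ commutes with conjugation. On taking real points, a self-conjugate block gives a real algebra, and a conjugate pair gives one complex algebra.

All these data are defined on a member of $\cU$, where $\Psi$ is an equivalence and the $\Pi_i$ vanish nowhere. The isotropy bundle $\fg_i$ of $A_i$ is a bundle of semisimple Lie algebras, and $A_i$ is the fibre product over $TO$ of $F_i$ and $\Der\fg_i$. Since semisimple Lie algebras are rigid, $\fg_i$ is trivial on a smaller open set. There $\Gamma(A_i)$ is the semidirect product of $\Gamma(F_i)$ with a current algebra, and so $V_i$ is elementary.

Conversely, thick abelian ideals remain so under restriction and equivalence. Suppose then that $I$ is one in a sum of algebras $\fa_i\ltimes C^\infty(O,\fg_i)$, with operator $P$. For $w\in I$ we have $\ad_w^2=0$. If $w_i$ is the $\fa_i$-component of $w$, the symbol of $\ad_w^2$ on $\fa_i$ is $X_{w_i}(\xi)^2$, so $X_{w_i}=0$. The anchor of $\fa_i$ is an inclusion or a nowhere vanishing operator on a line bundle. Hence the $\fa_i$-component of $P$ is zero. At each point, the values of $I\cap C_c^\infty(O,\bigoplus\fg_i)$ form an abelian ideal of $\bigoplus\fg_i$, so they vanish. Thus $P=0$, a contradiction.

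3) Each non-zero summand in 2), and each non-zero ideal of a $\fg_i$, gives a thick ideal. Such an ideal is annihilated by a projection unless it is everything. So there is only one summand, and either $\fg=0$, or $\fa=0$ and $\fg$ is simple. This is a Lie algebroid or a Jacobi line bundle, and Theorem \ref{CL} applies.
\end{proof}

The Dirac structure in 3) is unique up to a bundle isomorphism, in the following sense.

\begin{pro}\label{rigid}
Let $\Psi$ be an equivalence between two Dirac brackets over the same ground field. Then $X_{\Psi u}=X_u$. If the target is $C^\infty(O,\fg)$ with $\fg$ semisimple, or if both brackets are as in Theorem \ref{main}\,3), then $\Psi$ is a bundle map.
\end{pro}

\begin{proof}
The first claim follows by comparing principal symbols in $\Psi\ad_u=\ad_{\Psi u}\Psi$.

If the target is $C^\infty(O,\fg)$, both anchors therefore vanish. At a point $x$, the infinite jets with value zero form a pronilpotent ideal, and in the target this is the largest one. So $u(x)=0$ implies $(\Psi u)(x)=0$, and $\Psi$ has order zero.

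In rank one, an invertible operator has order zero. In the remaining case both anchors are inclusions into $TO$, so $\Psi$ is the identity.
\end{proof}

The following examples, over $M=\mathbb R$, show that the three qualifications in Theorem \ref{main} are needed. Let $e,h,f$ be the standard basis of $\mathfrak{sl}_2$. The algebra $C^\infty(\mathbb R,\mathfrak{sl}_2)$ is simple in our sense, because an ideal containing a section that is non-zero at $x$ contains all sections supported near $x$.

\begin{ex}[The change of frame]\rm
Transport the bracket of $C^\infty(\mathbb R,\mathfrak{sl}_2)$ by the invertible operator $u\mapsto u+u_h^{(k)}e$. The $h$-component of the new bracket is
\[
(u_e+u_h^{(k)})v_f-u_f(v_e+v_h^{(k)}).
\]
So there are simple local Lie algebras of rank three and arbitrarily high order.
\end{ex}

\begin{ex}[Semisimplicity]\rm
On the trivial bundle of rank two put
\[
[(f,a),(g,b)]=(0,B(f,g)),\qquad B(f,g)=fg^{(k)}-gf^{(k)}.
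\]
Any equivalent bracket has the form $P\,B(Ru,Rv)$, where $P$ is a column of an invertible operator and $R$ is a row of its inverse. Its order in $v$ is at least $k$. So for $k\ge2$ this bracket is not equivalent to a first order one on any open set.
\end{ex}

\begin{ex}[The dense set]\rm
Define an injective operator on $C^\infty(\mathbb R,\mathfrak{sl}_2)$ by
\[
\Theta(u_e,u_h,u_f)=x^2\,(xu_e+u_h',\ u_h,\ u_f).
\]
Its image $\{x^2w:\ w_e(0)=w_h'(0)\}$ is a subalgebra, and $\Theta^{-1}[\Theta u,\Theta v]$ is a bidifferential operator with smooth coefficients. This local Lie algebra is equivalent to $C^\infty(\cdot,\mathfrak{sl}_2)$ for $x\ne0$, so it is simple.

Suppose that near $0$ there were an equivalence $\Psi$ from a Dirac bracket to it. By Proposition \ref{rigid}, $\Theta\Psi$ would have order zero for $x\neq0$, and hence also at $0$. The image of $\Theta$ on germs at $0$ would then be stable under multiplication by $x$. But it contains $x^2h$ and not $x^3h$.
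\end{ex}

Finally, we determine when neither the change of frame nor the dense set is needed. This weakens the hypothesis of Theorem \ref{CL} from sections of $\dev E$ to operators of any order with scalar principal symbol. The proof adapts Kirillov's argument for rank one \cite{Ki}.

\begin{pro}
A local Lie bracket of any rank is a Dirac bracket on all of $M$ if and only if every $\ad_u$ has scalar principal symbol on each open set where it has constant positive order.
\end{pro}

\begin{proof}
The condition is clearly necessary. Assume it, and let $k$ be the largest order of the operators $\ad_u$ on a small open set. Suppose that $k\ge2$. The $k$-th symbol of $\ad_u$ is a scalar $\lambda(u)(x,\xi)$, and $\lambda$ is a non-zero differential operator, say of order $m$. Since $[\ad_u,\ad_v]$ has order at most $k<2k-1$, the Poisson bracket $\{\lambda(u),\lambda(v)\}$ vanishes.

As an operator in $v$, this bracket has $(m+1)$-st symbol $(\eta\cdot\partial_\xi\lambda(u))\,\sigma_m(\lambda)(\eta)$. So at a point where $\sigma_m(\lambda)\ne0$ we get $\partial_\xi\lambda(u)=0$. By homogeneity $\lambda(u)=0$ there for all $u$, which is absurd.

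Hence every $\ad_u$ is a section of $\dev E$. If $\rk E\ge2$, the bracket is then a Lie algebroid by \cite{Gr}. In either case Theorem \ref{CL} applies.
\end{proof}

\begin{rmk}\rm
Theorem \ref{main} says nothing about the structure of the solvable kernel in 1), or about the bracket at points outside the dense set. We also do not know whether a block of type (S), which Proposition \ref{free} excludes in the semisimple case, can occur as a quotient of a local Lie algebra that is not semisimple.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BDK} B. Bakalov, A. D'Andrea and V. G. Kac, Theory of finite pseudoalgebras, \emph{Adv. Math.} \textbf{162} (2001), 1--140.

\bibitem{BVZ} Y. Bi, L. Vitagliano and T. Zhang, Higher omni-Lie algebroids, arXiv:1812.09496.

\bibitem{Bl} R. J. Blattner, A theorem of Cartan and Guillemin, \emph{J. Diff. Geom.} \textbf{5} (1971), 295--305.

\bibitem{Ca} \'E. Cartan, Les groupes de transformations continus, infinis, simples, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{26} (1909), 93--161.

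\bibitem{CL} Z. Chen and Z.-J. Liu, Omni-Lie algebroids, arXiv:0710.1923.

\bibitem{CLS} Z. Chen, Z.-J. Liu and Y. Sheng, Dirac structures of omni-Lie algebroids, arXiv:0802.3819.

\bibitem{Gr} J. Grabowski, Quasi-derivations and QD-algebroids, arXiv:math/0301234.

\bibitem{G1} V. Guillemin, A Jordan--H\"older decomposition for a certain class of infinite dimensional Lie algebras, \emph{J. Diff. Geom.} \textbf{2} (1968), 313--345.

\bibitem{G2} V. Guillemin, Infinite dimensional primitive Lie algebras, \emph{J. Diff. Geom.} \textbf{4} (1970), 257--282.

\bibitem{Ki} A. A. Kirillov, Local Lie algebras, \emph{Russian Math. Surveys} \textbf{31}(4) (1976), 55--75.

\bibitem{KMS} I. Kol\'a\v r, P. W. Michor and J. Slov\'ak, \emph{Natural Operations in Differential Geometry}, Springer, 1993.

\bibitem{LS} H. Lang and Y. Sheng, Linearization of the higher analogue of Courant algebroids, \emph{J. Geom. Mech.} \textbf{12} (2020).

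\bibitem{NW} W. Nichols and B. Weisfeiler, Differential formal groups of J. F. Ritt, \emph{Amer. J. Math.} \textbf{104} (1982), 943--1003.

\bibitem{We} A. Weinstein, Omni-Lie algebras, \emph{RIMS K\=oky\=uroku} \textbf{1176} (2000), 95--102.

\bibitem{Wf} B. Weisfeiler, On Lie algebras of differential formal groups of Ritt, \emph{Bull. Amer. Math. Soc.} \textbf{84} (1978), 127--130.

\end{thebibliography}

\end{document}
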